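\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\boldmath Dimensional reduction of Chern--Simons gravity: classification of the stable Schwarzian and affine boundary theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The circle reduction of $SO(2,2)$ Chern--Simons gravity was recently shown to give a Schwarzian action with Kac--Moody currents. We carry out the reduction for a general semisimple gauge algebra, any embedding of $\fsl(2,\R)$ and any quadratic coupling of the currents, and we determine which of the resulting actions are bounded below. This happens exactly when the couplings have the positive sign and the embedding is a magical triple, a notion from higher Teichm\"uller theory. In that case we write the action as a sum of squares and prove that the thermal saddle is the absolute minimum of its whole sector. In every other case the action is unbounded below in every sector, for every holonomy. The $SO(2,2)$ model with $SL(2,\R)$-invariant currents is of the unstable kind. The stable list contains five infinite families and five exceptional models in which compact currents interact with the gravitational modes, including a stable version of colored JT gravity. The same bound gives a non-perturbative positive energy theorem for higher-spin $AdS_3$ gravity.}

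\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Jackiw--Teitelboim (JT) gravity and the Sachdev--Ye--Kitaev (SYK) model share a low-energy description, the Schwarzian theory \cite{MSY}. If the fermions carry a flavour index, the Schwarzian mode is accompanied by Kac--Moody currents \cite{Yoon}. On the gravitational side, such actions follow from BF theory with Drinfel'd--Sokolov boundary conditions \cite{Mertens,BMV,SSS,VY}. The construction has been extended to products $SL(2,\R)\times K$ and to the principal embedding in $SL(N,\R)$ \cite{GGS,Kruthoff,OF}, and to the colored theory based on $SU(N,N)$ \cite{AJY}.

Chirco, Vacchiano and Vitale \cite{CVV} have recently derived a current extension from three dimensions. They reduce $SO(2,2)$ Chern--Simons gravity on a circle, impose the Drinfel'd--Sokolov condition on one $\fsl(2,\R)$ factor and leave the other free. The boundary term produced by the reduction becomes a Schwarzian action with $\fsl(2,\R)$ currents, which they propose as a candidate dual of SYK-like models with global symmetry.

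For the weight $\exp(-S)$ to describe a thermal state with real fields, the action $S$ should be bounded below. For the pure Schwarzian this is settled by the analysis of the energy on Virasoro coadjoint orbits \cite{BFP}, which also gives the positive energy theorems of three-dimensional Einstein gravity \cite{BO,GL}. For larger simple algebras, the results known to us are perturbative and concern particular cases. Local minima of the $W_3$ energy were studied through the second variation in \cite{BPT,BN}, and fluctuations of the higher-spin Schwarzian in \cite{GGS,Kruthoff}. The quadratic action of colored JT gravity has unstable spin-one modes \cite{AJY}, and non-principal embeddings in $\fsl(N,\R)$ have negative-norm states at large central charge \cite{CHL}.

Here we solve the stability problem non-perturbatively, for all gauge algebras and embeddings at once. Let $(e,h,f)$ be a nonzero $\fsl(2,\R)$ triple in the gauge algebra $\fg$. The boundary connection is $A=f+W$ with $[e,W]=0$, and the currents $J$ are the components of $W$ that commute with the whole triple. On a thermal circle of length $\beta$ the reduced action is
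\begin{equation}
S[A]=\oint\Big[(f,W)+\frac12\,q(J)\Big]d\tau ,
\label{eq:intro}
\end{equation}
where the invariant form $(\cdot,\cdot)$ and the quadratic form $q$ are set by the boundary conditions. The model of \cite{CVV} is the case $\fg=\fso(2,2)$ with the triple in one factor. We call \emph{sector} a path component of the set of boundary connections with a given holonomy. The \emph{thermal sector} is the one that contains the saddle
\begin{equation}
A_0=f-\frac{\pi^2}{\beta^2}\,e .
\label{eq:A0}
\end{equation}
Our main result is the following alternative.

\begin{quote}\itshape
Suppose that $q\geq0$ and that, in each simple ideal where the triple has a nonzero component, this component is magical and $(\cdot,\cdot)$ is a positive multiple of the Killing form. Then on the whole thermal sector
\begin{equation}
S[A]\;\geq\;-\frac{\pi^2\kappa}{\beta}+\frac12\oint q(J)\,d\tau ,\qquad \kappa=(e,f),
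\label{eq:main}
\end{equation}
with equality if and only if $A=A_0+J$. In every other case $S$ is unbounded below on every sector.
\end{quote}

Magical triples were introduced and classified by Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira \cite{BCGGO} in their work on Higgs bundles. They correspond to the $\Theta$-positive structures of Guichard and Wienhard \cite{GW}. We use that classification as it stands. The new results are its identification with the stability condition of the boundary theory, the global bound \eqref{eq:main} beyond the Virasoro case, and the converse statement. Our tools are the Miura transformation \cite{DS,FORTW} and the classical Riccati substitution for second-order equations \cite{Hartman}.

Section~\ref{sec:cs} fixes the algebraic data and reduces the bulk action, and Section~\ref{sec:vp} derives \eqref{eq:intro}. Section~\ref{sec:unstable} proves the instability statement. Section~\ref{sec:bound} proves \eqref{eq:main}, a similar bound for hyperbolic holonomies, and the three-dimensional positive energy theorem. Section~\ref{sec:currents} lists the stable models and treats $\fso(2,2)$, $\fso(2,d)$ and $\fsu(N,N)$ explicitly. Open questions are collected in Section~\ref{sec:discussion}, and three technical steps are proved in the appendices.

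\section{Chern--Simons gravity and its dimensional reduction}
\label{sec:cs}

\subsection{Gauge algebra and gravitational subalgebra}

Let $\fg$ be a direct sum of real forms of complex simple Lie algebras, and let $G$ be its connected adjoint group. We absorb the Chern--Simons levels in a nondegenerate invariant form $\langle\cdot,\cdot\rangle$. For Einstein gravity, $\fg=\fsl(2,\R)\oplus\fsl(2,\R)$ and the form is $k\Tr$ on one factor and $-k\Tr$ on the other.

The gravitational subalgebra is spanned by a nonzero triple,
\begin{equation}
[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h ,
\end{equation}
which may have zero component in some simple ideals. In the basis of \cite{CVV}, $f=L_+$, $e=-L_-$ and $h=2L_0$. Let $\fg_d$ be the eigenspace of $\ad h$ with eigenvalue $d$, which we call the degree. The triple is \emph{even} if only even degrees occur. We write $\fg^e$ for the centralizer of $e$ and $\fc$ for that of the triple. The representation theory of $\fsl_2$ gives
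\begin{equation}
\fg=\fg^e\oplus[f,\fg]=\fg^f\oplus[e,\fg],\qquad (\fg^e)^\perp=[e,\fg],\qquad \fg^e\subset\fg_{\geq0},
\label{eq:sl2facts}
\end{equation}
and an orthogonal decomposition into nondegenerate subspaces,
\begin{equation}
\fg_0=\fc\oplus\fm,\qquad \fm=[f,\fg_2],\qquad h\in\fm .
\label{eq:cm}
\end{equation}

\subsection{Reduced action}

We take $M_3=M_2\times S^1$, where $M_2$ is a disk with boundary coordinate $\tau\sim\tau+\beta$ and the circle has coordinate $\phi\sim\phi+2\pi$. The action is
\begin{equation}
S_{\rm CS}=\frac1{4\pi}\int_{M_3}\Big\langle \mathcal A\wedge\Big(d\mathcal A+\frac13[\mathcal A,\mathcal A]\Big)\Big\rangle .
\end{equation}
For a $\phi$-independent connection $\mathcal A=A_\perp+\Phi\,d\phi$, the integrand is $d\phi\wedge\big(2\langle\Phi,F_\perp\rangle-d\langle\Phi,A_\perp\rangle\big)$, where $F_\perp$ is the curvature of $A_\perp$. Therefore
\begin{equation}
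S_{\rm red}=\int_{M_2}\langle\Phi,F_\perp\rangle-\frac12\oint\langle\Phi,A\rangle\,d\tau ,
\label{eq:Sred}
\end{equation}
where $A$ denotes the boundary value of the $\tau$ component. This step is the one in \cite{CVV}, and it uses only the invariance of the form.

\section{Variational principle and one-dimensional action}
\label{sec:vp}

\subsection{Boundary conditions}

We impose
\begin{equation}
A=f+W(\tau),\qquad W(\tau)\in\fg^e,\qquad\qquad \Phi\big|_{\partial M_2}=-vA-QJ .
\label{eq:bc}
\end{equation}
Here $W$ is real, smooth and periodic, and $J$ is its component in $\fc$. The operator $v$ multiplies each simple ideal by a nonzero real constant, and $Q$ is any symmetric operator on $\fc$. The choice $Q=0$ is the usual one \cite{SSS,AJY}. A nonzero $Q$ tunes the currents separately, as the constant $\alpha$ of \cite{CVV} does, but it can do so inside a simple algebra.

The boundary part of $\delta S_{\rm red}$ is $\frac12\oint(\langle\Phi,\delta A\rangle-\langle\delta\Phi,A\rangle)d\tau$. It vanishes under \eqref{eq:bc}, because $\Phi$ is obtained from $A$ by a symmetric linear operator. No counterterm is needed.

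In the interior, $\Phi$ is a multiplier that imposes $F_\perp=0$. The boundary term of \eqref{eq:Sred} is then all that remains. Define
\begin{equation}
(x,y)=\langle x,vy\rangle,\qquad q(J)=(J,J)+\langle J,QJ\rangle .
\end{equation}
The form $(\cdot,\cdot)$ is again invariant and nondegenerate, and $q$ can be any quadratic form on $\fc$. Only opposite degrees pair, so $(A,A)=2(f,W)+(J,J)$, and we obtain
\begin{equation}
S[A]=\oint\Big[(f,W)+\frac12\,q(J)\Big]d\tau .
\label{eq:S}
\end{equation}
The equation $D_\tau\Phi\equiv\Phi'+[A,\Phi]=0$ has not been used, so \eqref{eq:S} is an off-shell boundary action. Gauge transformations with parameter in $\fc$ preserve the form of $A$ and give the affine algebra of the model. The constant ones are symmetries of $S$ when $q$ is $\fc$-invariant.

\subsection{Holonomy and sectors}

Let $u(s,\tau)\in G$ be the boundary Wilson line,
\begin{equation}
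\partial_\tau u(s,\tau)=u(s,\tau)A(\tau),\qquad u(s,s)=1,\qquad \Hol(A)=u(0,\beta).
\end{equation}
Smoothness on the disk requires a central holonomy, which in the adjoint group means $\Hol(A)=1$. Other values describe a disk with a defect or a hole. A sector is a path component, in the $C^\infty$ topology, of the set of connections \eqref{eq:bc} with a fixed value of $\Hol(A)$. In $SL(2,\R)$ one has $\exp(\beta A_0)=-1$, which acts on $\fg_d$ as $(-1)^d$. The saddle \eqref{eq:A0} is thus smooth exactly for even triples.

Two facts about the holonomy constraint are proved in Appendix~\ref{app:hol}. First, any sufficiently small change of the Wilson line across an interval can be produced by a change of $W$ supported inside that interval. Second, the stationary points of \eqref{eq:S} in a sector are exactly the solutions of $D_\tau\Phi=0$. The boundary action therefore reproduces the bulk equation that we did not impose.

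\section{Drinfel'd--Sokolov reduction and unstable theories}
\label{sec:unstable}

In this section we show that $S$ is unbounded below on every sector unless
\begin{equation}
\text{(a) the triple is even},\qquad
\text{(b) $(\cdot,\cdot)$ is positive definite on $\fm$},\qquad
\text{(c) } q\geq0 .
\label{eq:P}
\end{equation}
In Section~\ref{sec:currents}, conditions (a) and (b) are identified with the magical condition.

\subsection{The action before gauge fixing}

Write $X^n=\Ad_{n^{-1}}X+n^{-1}n'$ for a gauge transformation, and let $N=\exp\fg_{\geq2}$. For any $X(\tau)\in f+\fg_{\geq0}$ there is a unique $n(\tau)\in N$ such that $X^n=f+W$ with $W\in\fg^e$ \cite{DS,FORTW}. To see this, put $n=\exp(x_2+x_3+\dots)$. In degree $d\geq0$, $X^n$ equals $[f,x_{d+2}]$ plus terms built from $X$ and the lower $x$'s. Since $\ad f$ is injective in positive degree, \eqref{eq:sl2facts} determines $x_{d+2}$ recursively. The result is a differential polynomial in $X$, and $n=1$ on any open set where $X$ already has the required form.

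In degree zero the recursion reads $J=X_0+[f,x_2]$. Hence $J$ is the $\fc$ component of $X$, and pairing with $h$ gives $(h,X)=2(f,x_2)$. Counting degrees, we also have
\begin{equation}
\tfrac12(X^n,X^n)=\tfrac12(X,X)+(X,n'n^{-1})=\tfrac12(X,X)+(f,x_2') .
\end{equation}
These relations express the Lagrangian directly in terms of $X$:
\begin{equation}
(f,W)=\frac12(X,X)-\frac12(J,J)+\frac12(h,X)' .
\label{eq:master}
\end{equation}

\subsection{Rapid oscillations at fixed holonomy}

Take any connection $A$ in any sector. Let $\rho\neq0$ be a smooth function supported in $(0,\beta/2)$, and set
\begin{equation}
Y_t=A+t\,b_\omega,\qquad b_\omega=\rho\,(b_1\cos\omega\tau+b_2\sin\omega\tau),\qquad 0\leq t\leq1,
\end{equation}
with constants $b_1,b_2$ that lie both in $\fg_0$ or both in $\fg_{-1}$. As $\omega\to\infty$, $b_\omega$ stays bounded and its primitive $p_\omega=\int_0^\tau b_\omega$ is $O(1/\omega)$. If $\tilde u$ is the Wilson line of $Y_t$, then in the adjoint representation
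\begin{equation}
\big[\tilde u\,(1-tp_\omega)\big]'=\tilde u\,(1-tp_\omega)\big(A+O(1/\omega)\big).
\end{equation}
By Gronwall's inequality, $\tilde u(0,\beta/2)=u(0,\beta/2)+O(1/\omega)$ uniformly in $t$. By Appendix~\ref{app:hol}, for large $\omega$ the holonomy is restored exactly by a change of $W$ supported in $(\beta/2,\beta)$. This correction is continuous in $t$, vanishes at $t=0$, and contributes $O(1/\omega)$ to the action.

In each case below, $Y_t$ is brought to the form \eqref{eq:bc} by a gauge transformation that is smooth in $t$ and is trivial both at $t=0$ and outside the support of $\rho$. Such a transformation preserves the holonomy. The endpoint $t=1$ therefore lies in the sector of $A$, and it remains to compute the change $\Delta S$ of the action.

\paragraph{Failure of (c).} Choose $b\in\fc$ with $q(b)<0$, and take $b_1=Rb$, $b_2=0$. No gauge transformation is needed and $(f,W)$ is unchanged. The cross term in $q$ averages to zero, so
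\begin{equation}
\lim_{\omega\to\infty}\Delta S=\frac{R^2}{4}\,q(b)\int\rho^2d\tau .
\end{equation}
This is as negative as we wish for large $R$.

\paragraph{Failure of (b).} The form is nondegenerate on $\fm$, so there is $b\in\fm$ with $(b,b)<0$. Take again $b_1=Rb$, $b_2=0$, and apply \eqref{eq:master} to $X=Y_1$. The current is unchanged, $(A,b)=(J,b)=0$, and the total derivative integrates to zero. Hence
\begin{equation}
\lim_{\omega\to\infty}\Delta S=\frac{R^2}{4}\,(b,b)\int\rho^2d\tau ,
\end{equation}
with the same conclusion, whatever $q$ is.

\paragraph{Failure of (a).} Now $\fg_1\neq0$. Since $\ad f:\fg_1\to\fg_{-1}$ is bijective, there are $\xi_1,\xi_2\in\fg_1$ with $(f,[\xi_1,\xi_2])=1$. Put
\begin{equation}
\xi=\rho\,(\xi_1\cos\omega\tau+\xi_2\sin\omega\tau),\qquad b_\omega=-[f,\xi].
\end{equation}
The transformation $\exp(t\xi)$ removes the degree $-1$ part of $Y_t$. So $X=Y_1^{\exp\xi}$ lies in $f+\fg_{\geq0}$, and its degree zero part, which contains no derivative of $\xi$, is bounded as $\omega\to\infty$. From $(\exp\xi)'\exp(-\xi)=\xi'+\frac12[\xi,\xi']+\dots$ we get
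\begin{equation}
\tfrac12(X,X)-\tfrac12(Y_1,Y_1)=(b_\omega,\xi')+\tfrac12(f,[\xi,\xi'])=-\tfrac12(f,[\xi,\xi'])=-\tfrac12\,\omega\rho^2 .
\end{equation}
All other contributions to the action are bounded or are total derivatives. Thus
\begin{equation}
\Delta S=-\frac\omega2\int\rho^2d\tau+O(1)\longrightarrow-\infty .
\end{equation}
This proves that all three conditions \eqref{eq:P} are necessary.

\section{Global bound on the boundary action}
\label{sec:bound}

We now assume \eqref{eq:P} and write $|x|^2=(x,x)$ for $x\in\fm$. Since $h\in\fm$, the constant $\kappa=(e,f)=\frac12(h,h)$ is positive, and we define the Virasoro field $\cL$ by
\begin{equation}
(f,W)=-\kappa\cL .
\end{equation}

\subsection{Miura fields}

Let $G_0$ be the centralizer of $h$ in $G$, and let $N_-=\exp\fg_{\leq-2}$. The Gauss cell $\Omega=N_-G_0N$ is open in $G$, and the three factors of an element of $\Omega$ are unique and depend smoothly on it \cite{Knapp}. Suppose that a solution of $z^{-1}z'=A$ stays in $\Omega$ on some interval, and write $z=n_-\,l\,n$ there. The connection $X=(n_-l)^{-1}(n_-l)'$ lies in $\fg_{\leq0}$. It also lies in $f+\fg_{\geq0}$, because $X^n=A$. Hence
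\begin{equation}
X=f+B,\qquad B=l^{-1}l'\in\fg_0 .
\label{eq:miura}
\end{equation}
Decompose $B=J+B_\fm$ according to \eqref{eq:cm}, and write $B_\fm=yh+B_\perp$ with $B_\perp$ orthogonal to $h$. Then \eqref{eq:master} becomes a Riccati equation with a source of definite sign:
\begin{equation}
-\kappa\cL=\frac12|B_\fm|^2+\kappa y',\qquad\text{that is}\qquad y'+y^2+\cL=-\frac{|B_\perp|^2}{2\kappa}.
\label{eq:riccati}
\end{equation}

If $B$ were smooth on the whole circle, this would give $S\geq0$. That cannot hold throughout the thermal sector, since $S[A_0]=-\pi^2\kappa/\beta$. The Miura field has singularities, and the bound depends on controlling where they occur. Let $w=\exp\frac\pi2(e-f)$. In Appendix~\ref{app:trans} we prove that every connection in the thermal sector satisfies
\begin{equation}
w\,u(s,\tau)\in\Omega\qquad\text{for all }s<\tau<s+\beta .
\label{eq:trans}
\end{equation}
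For $\fsl(2,\R)$ this says that the boundary reparametrization winds once around the circle. In general it says that any two distinct points of the boundary curve are transverse in the flag manifold $G/G_0N$. For each base point $s$ we thus obtain a Miura field $B_s$ that is smooth on all of $I_s=(s,s+\beta)$.

Its growth at the endpoints is controlled by \eqref{eq:riccati}. With $\mu=\sup|\cL|^{1/2}$,
\begin{equation}
|y_s(\tau)|\leq\mu+\frac1{\operatorname{dist}(\tau,\partial I_s)} .
\label{eq:ybound}
\end{equation}
Indeed, $y'\leq\mu^2-y^2$. If $\eta=y-\mu$ is positive at $\tau$, it is positive on $(s,\tau]$ and satisfies $(1/\eta)'\geq1$ there, so $1/\eta(\tau)\geq\tau-s$. If $\eta=-y-\mu$ is positive at $\tau$, it is positive on $[\tau,s+\beta)$ and satisfies $(1/\eta)'\leq-1$ there, so $1/\eta(\tau)\geq s+\beta-\tau$.

\subsection{The thermal sector}

Let $\chi_s(\tau)=\sin\frac{\pi(\tau-s)}\beta$. On $I_s$, equation \eqref{eq:riccati} gives
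\begin{equation}
\chi_s'^2-\cL\chi_s^2=(\chi_s'-y_s\chi_s)^2+\frac{\chi_s^2}{2\kappa}|B_{s,\perp}|^2+(y_s\chi_s^2)' .
\end{equation}
By \eqref{eq:ybound}, $y_s\chi_s^2$ tends to zero at both endpoints. Integrating over $I_s$, we find
\begin{equation}
\mathcal D(s)\equiv\int_{I_s}\Big[\kappa(\chi_s'-y_s\chi_s)^2+\frac12\chi_s^2|B_{s,\perp}|^2\Big]d\tau
=\frac{\pi^2\kappa}{2\beta}-\kappa\oint\cL\,\chi_s^2\,d\tau .
\end{equation}
The left-hand side is nonnegative and the right-hand side is continuous in $s$. The average of $\chi_s^2(\tau)$ over $s$ is $1/2$, so averaging over the base point gives the exact identity
\begin{equation}
S[A]=-\frac{\pi^2\kappa}\beta+\frac2\beta\int_0^\beta\mathcal D(s)\,ds+\frac12\oint q(J)\,d\tau .
\label{eq:squares}
\end{equation}
This proves the bound \eqref{eq:main}.

If equality holds, then $\mathcal D(s)=0$ for all $s$. Thus $B_{s,\perp}=0$ and $y_s=\chi_s'/\chi_s$, so that $y_s'+y_s^2=-\pi^2/\beta^2$. Since $J$ commutes with the triple,
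\begin{equation}
(f+y_sh+J)^{\exp(y_se)}=f+(y_s'+y_s^2)\,e+J=A_0+J .
\end{equation}
By uniqueness of the gauge fixing, $A=A_0+J$. Conversely, such connections clearly saturate \eqref{eq:main}. In particular, for positive definite $q$ the saddle $A_0$ is the only absolute minimum of the thermal sector.

\subsection{Hyperbolic sectors}

The same method applies to the analogues of the hyperbolic Virasoro orbits. For a constant $b\in\fm$, let $A_b=(f+b)^{n_b}$ be the gauge-fixed form of $f+b$, where $n_b\in N$ is constant. We claim that on the sector of $A_b$
\begin{equation}
S[A]\geq S[A_b]=\frac\beta2\,|b|^2 .
\label{eq:hyp}
\end{equation}

For $A$ in this sector put $z(\tau)=n_b\,u(0,\tau)$. Then $z(\tau+\beta)=p\,z(\tau)$ with $p=\exp\beta(f+b)\in N_-\exp(\beta b)$. Consider the subset of the sector on which $z(\tau)\in\Omega$ for all $\tau$. It contains $A_b$, and it is open because $p\,\Omega=\Omega$ and $[0,\beta]$ is compact. On this subset $l(0)=1$ and $l(\tau+\beta)=\exp(\beta b)\,l(\tau)$. So $B$ is periodic, and \eqref{eq:riccati} gives
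\begin{equation}
-\kappa\oint\cL\,d\tau=\frac12\oint|B_\fm|^2d\tau .
\label{eq:free}
\end{equation}
The right-hand side is therefore bounded along any convergent sequence of connections. By the estimate \eqref{eq:logDelta} of Appendix~\ref{app:trans}, $z$ cannot leave $\Omega$ in the limit. The subset is thus also closed, and it is the whole sector.

By Appendix~\ref{app:magical}, on the ideals where the triple is nonzero, \eqref{eq:cm} is a Cartan decomposition. Hence $|B_\fm|$ is the speed of $l(\tau)$ in a simply connected symmetric space of nonpositive curvature. Geodesics in such a space minimize length, so $\oint|B_\fm|\,d\tau\geq\beta|b|$. The Cauchy--Schwarz inequality, \eqref{eq:free} and $q\geq0$ now give \eqref{eq:hyp}.

\subsection{Positive energy in three dimensions}

These bounds also apply to the Lorentzian theory with no symmetry imposed. Let $x\sim x+2\pi$ be the spatial boundary coordinate, and impose $A_x=f+W$ and $A_t=vA_x+QJ$. The canonical energy is defined by $\delta E=\frac1{2\pi}\oint\langle A_t,\delta A_x\rangle dx$, so $E=S[A_x]/2\pi$ with $\beta=2\pi$. Under the conditions \eqref{eq:P},
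\begin{equation}
E\geq-\frac\kappa4
\end{equation}
for all initial data connected to global $AdS_3$ through data with trivial holonomy.

For one chiral half of $SL(N,\R)\times SL(N,\R)$ gravity, with the principal embedding and $v=1$, there are no currents and the central charge is $c=6\kappa$. We obtain $E\geq-c/24$ on the entire vacuum leaf of the classical $W_N$ algebra, for every $N$, with equality only at the vacuum.\footnote{The second variation is only semidefinite at the vacuum, because the global $\fsl(N,\R)$ modes leave it fixed. The vacuum therefore fails the strict positivity test used for $N=3$ in \cite{BPT}, although it is the absolute minimum.} In the same way, \eqref{eq:hyp} shows that the stationary solutions $A_b$, which include the BTZ black holes, minimize the energy in their sectors.

\section{Stable current extensions of the Schwarzian theory}
\label{sec:currents}

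\subsection{Classification}

Conditions (a) and (b) can be tested on each simple ideal separately, and they are empty on ideals where the triple vanishes. So let $\fg$ be simple. There is a Cartan involution $\theta$ with $\theta e=-f$ and $\theta h=-h$ \cite{CM}. The Cayley transform of the triple is the complex triple
\begin{equation}
\hat e=\tfrac12(e+f+ih),\qquad \hat h=i(e-f),\qquad \hat f=\tfrac12(e+f-ih).
\label{eq:cayley}
\end{equation}
Following \cite{BCGGO}, define a linear involution $\sigma$ of $\fg^{\mathbb C}$ as follows. It is $+1$ on $\fc^{\mathbb C}$, and it is $(-1)^{r+1}$ on $(\ad\hat f)^rx$ whenever $x$ is a highest-weight vector of positive weight for \eqref{eq:cayley}. The complex triple is called magical if $\sigma$ is a Lie algebra automorphism. Its canonical real form is then the one with Cartan involution $\sigma$. Accordingly, we call the real triple \emph{magical} if $\theta=\sigma$.

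In Appendix~\ref{app:magical} we prove that (a) and (b) hold if and only if the triple is magical and $(\cdot,\cdot)$ is a positive multiple of the Killing form. Together with Sections~\ref{sec:unstable} and \ref{sec:bound}, this establishes the alternative stated in the Introduction.

By Theorem C of \cite{BCGGO}, the canonical real forms of magical triples fall into four classes: the split forms, the Hermitian forms of tube type, the algebras $\fso(p,r)$ with $1<p<r$, and the quaternionic forms of $F_4$, $E_6$, $E_7$ and $E_8$. Table~\ref{tab:list} gives the field content of the corresponding boundary theories, with one field of weight $j+1$ for each spin-$j$ multiplet in $\fg$.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
gauge algebra $\fg$ & currents $\fc$ & weights of the other fields\\
\hline
split form, principal triple & none & exponents of $\fg$ plus one\\
\hline
$\mathfrak{sp}(2n,\R)$ & $\fso(n)$ & $2\ [n(n+1)/2]$\\
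$\fsu(n,n)$ & $\fsu(n)$ & $2\ [n^2]$\\
$\fso^*(4n)$ & $\mathfrak{usp}(2n)$ & $2\ [n(2n-1)]$\\
$\fso(2,d)$ & $\fso(d-1)$ & $2\ [d]$\\
$\mathfrak e_{7(-25)}$ & $\mathfrak f_4$ & $2\ [27]$\\
\hline
$\fso(p,r)$, $3\leq p<r$ & $\fso(r-p+1)$ & $2,4,\dots,2p-2$ and $p\ [r-p+1]$\\
\hline
$\mathfrak f_{4(4)}$ & $\fso(3)$ & $2,\ 6$ and $4\ [5]$\\
$\mathfrak e_{6(2)}$ & $\fsu(3)$ & $2,\ 6$ and $4\ [8]$\\
$\mathfrak e_{7(-5)}$ & $\mathfrak{usp}(6)$ & $2,\ 6$ and $4\ [14]$\\
$\mathfrak e_{8(-24)}$ & $\mathfrak f_4$ & $2,\ 6$ and $4\ [26]$\\
\hline
\end{tabular}
\caption{The stable boundary theories with simple gauge algebra, obtained from the magical triples of \cite{BCGGO}. Multiplicities are in square brackets. All current algebras are compact.}
\label{tab:list}
\end{table}

For a magical triple $\fc$ is compact, so $q$ can be chosen both invariant and positive definite. Appendix~\ref{app:magical} also shows that $\fc$ acts faithfully on the remaining fields. Every entry below the first row therefore gives a stable theory with a compact global symmetry under which gravitational or higher-spin modes are charged. This does not happen in the product theories of \cite{GGS,CVV}.

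The operator $Q$ is necessary for these models. If $Q=0$, then $q$ is the restriction of $(\cdot,\cdot)$ to the compact algebra $\fc$, where it is negative definite. Stability then forces $\fc=0$. With the usual boundary condition $\Phi=-vA$, the only stable theories with simple gauge algebra are thus the principal ones for split forms.

\subsection{The $SO(2,2)$ model}

Take $\fg=\fsl(2,\R)\oplus\fsl(2,\R)$ with the triple in the first factor. Then $\fc$ is the second factor, and $J=g^{-1}g'$ for an $SL(2,\R)$-valued field $g$. In the thermal sector $\cL=\frac12\{\tan(\pi\lambda/\beta),\tau\}$ for a circle diffeomorphism $\lambda$, where $\{\cdot,\cdot\}$ is the Schwarzian derivative. For invariant $q$, the action \eqref{eq:S} is
\begin{equation}
S=-\kappa\oint\Big[\frac{\pi^2}{\beta^2}\lambda'^2+\frac12\{\lambda,\tau\}\Big]d\tau+\frac\alpha2\oint\Tr\big[(g^{-1}g')^2\big]d\tau .
\end{equation}
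Up to the values of the two couplings, this is the action of Section 7 of \cite{CVV}. The trace form on $\fsl(2,\R)$ is indefinite, so $S$ is unbounded below for every $\alpha\neq0$, of either sign. The dressing used in \cite{CVV} multiplies $g$ by a fixed function of the reparametrization mode. It is an invertible change of variables and does not alter this conclusion.

With real fields, a stable current sector in $\fso(2,2)$ must therefore break the internal $SL(2,\R)$. One choice is $q=\alpha\Tr(JJ^T)$ with $\alpha>0$, which preserves $SO(2)$. We do not exclude a definition of the invariant model on a complex contour.

\subsection{An interacting model from $SO(2,d)$}

Let $\fg=\fso(2,d)$, the conformal algebra of Minkowski space $\R^{1,d-1}$ with signature $(-,+,\dots,+)$. Take $f$ to be the unit time translation and $h/2$ the dilatation. Then $\fg_{-2}$ consists of the translations, $\fc$ of the spatial rotations, and $\fm$ is spanned by $h$ and the boosts.

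In the Gauss decomposition write $n_-=\exp x$ and $l=\exp(-\varphi h/2)\Lambda$, where $x(\tau)\in\R^{1,d-1}$ and $\Lambda$ is a Lorentz matrix with columns $U,\nu_1,\dots,\nu_{d-1}$. Equation \eqref{eq:miura} says that $x'=\exp(\varphi)U$. Thus $x$ is a timelike worldline with velocity $U$ and proper time $\lambda$, where $\lambda'=\exp\varphi$, and the $\nu_i$ form a normal frame. Moreover $y=-\varphi'/2$ and $J_{ij}=\nu_i\cdot\nu_j'$, while $B_\perp$ is the boost with components $\nu_i\cdot U'$. A unit boost has the same norm as $h/2$, so $|B_\perp|^2=\frac\kappa2\,U'\cdot U'$. Substituting in \eqref{eq:riccati}, we find
\begin{equation}
S=\oint\Big[-\frac\kappa2\{\lambda,\tau\}+\frac\kappa4\,U'\cdot U'+\frac\alpha2\sum_{i<j}(\nu_i\cdot\nu_j')^2\Big]d\tau\;\geq\;-\frac{\pi^2\kappa}\beta
\label{eq:so2d}
\end{equation}
on the thermal sector, for $\kappa>0$ and $\alpha\geq0$. These variables cover the circle except for the base point, where the worldline passes through infinity and the integrand extends smoothly. The first two terms are the Lorentzian form of Ahlfors' Schwarzian derivative of a curve \cite{Ahlfors}. For $d=2$ they are the sum of the two Schwarzians of Brown--Henneaux gravity.

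For $d\geq3$ the currents are tied to the worldline by Thomas precession. Take $d=3$ and a configuration that agrees with the saddle near the base point. The velocity $U$ then traces a closed loop in the hyperbolic plane, enclosing a signed area $a$, and the frame must return to its initial value. By the Gauss--Bonnet theorem, $\oint J_{12}\,d\tau=\pm a$ modulo $2\pi$. For $|a|\leq\pi$ the last term of \eqref{eq:so2d} is therefore at least $\alpha a^2/2\beta$ for every choice of frame. In a product theory, by contrast, $J=0$ is allowed for every gravitational configuration.

\subsection{Colored JT gravity}

The triple used in \cite{AJY} is the magical triple of $\fsu(N,N)$, and the boundary condition there has $Q=0$. The spin-one instability found in that work is a failure of condition (c) alone. Choosing $Q=-(1+\alpha)v$ with $\alpha>0$ gives $q(J)=-\alpha(J,J)$, which is positive definite. The color symmetry and the asymptotic form of the connection are unchanged, and \eqref{eq:squares} shows that the thermal saddle becomes the unique absolute minimum of its sector.

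In Lorentzian language, this choice reverses the velocity of the currents. The energy is then no longer the zero mode of the total stress tensor. There is therefore no conflict with \cite{CHL}, which concerns highest-weight representations with respect to that zero mode.

\section{Discussion}
\label{sec:discussion}

We have extended the reduction of \cite{CVV} to general gauge algebras and embeddings, and determined which of the boundary theories defined by \eqref{eq:bc} are stable. The embedding must be magical and the couplings must have the positive sign. When this holds, the identity \eqref{eq:squares} gives the sharp lower bound on the thermal sector and all of its minimizers. When it fails, no choice of holonomy or sector restores a lower bound.

The classification also bears on the comparison with SYK-like models. A flavour group acting on finitely many Majorana fermions is compact. For a simple gauge algebra, we found that stability forces the current algebra to be compact, although this was not assumed. The models of Table~\ref{tab:list} contain further soft modes of weight two or higher, and we have not constructed microscopic systems that realize them.

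Two other questions remain open. We have treated the thermal and hyperbolic sectors of the stable theories, but we have not classified all of their sectors as was done for the Virasoro case in \cite{BFP}. Our results also concern the classical action only. They show that $\exp(-S)$ is bounded on the thermal sector and identify its maximum, which is a starting point for constructing the path integral of the interacting models.

\appendix

\section{Variations of the holonomy}
\label{app:hol}

Both facts used in Section~\ref{sec:vp} follow from one observation. On any interval,
\begin{equation}
\eta(\tau)\in[e,\fg]\quad\text{and}\quad D_\tau\eta\in\fg^e\qquad\Longrightarrow\qquad\eta=0 .
\label{eq:vanish}
\end{equation}
Indeed, suppose that $\eta_d$ is the lowest component that does not vanish identically. The degree $d-2$ part of $D_\tau\eta$ is $[f,\eta_d]$, which lies in $\fg^e\cap[f,\fg]=0$. Then $\eta_d\in\fg^f\cap[e,\fg]=0$, a contradiction.

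The variation of a Wilson line is
\begin{equation}
\delta u(a,b)\,u(a,b)^{-1}=\int_a^b\Ad_{u(a,\tau)}\delta W\,d\tau .
\label{eq:deltau}
\end{equation}
Let $\xi\in\fg$ be orthogonal to \eqref{eq:deltau} for all $\delta W$ supported in $(a,b)$. Then $\eta=\Ad_{u(a,\tau)}^{-1}\xi$ takes values in $(\fg^e)^\perp=[e,\fg]$ and satisfies $D_\tau\eta=0$. By \eqref{eq:vanish}, $\xi=0$. We can therefore choose $\dim\fg$ such variations $\zeta_i$ whose images form a basis of $\fg$. By the inverse function theorem, the Wilson line of $A+\sum_ic_i\zeta_i$ is a local diffeomorphism from a neighbourhood of $c=0$ onto a neighbourhood of $u(a,b)$. This is the first fact.

For the second, note that $\delta S=-\oint\langle\Phi,\delta W\rangle d\tau$, with $\Phi$ given by \eqref{eq:bc}. The holonomy constraint is regular by the first fact. So $A$ is stationary if and only if there is a Lagrange multiplier $\xi\in\fg$ such that $\eta=\Phi-\Ad_{u(0,\tau)}^{-1}\xi$ takes values in $[e,\fg]$. On the other hand,
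\begin{equation}
D_\tau\eta=D_\tau\Phi=-vW'-QJ'-[W,QJ]\in\fg^e .
\end{equation}
By \eqref{eq:vanish}, stationarity is equivalent to $\Phi=\Ad_{u(0,\tau)}^{-1}\xi$ for some $\xi$, that is, to $D_\tau\Phi=0$.

\section{Transversality in the thermal sector}
\label{app:trans}

We assume (a) and (b) of \eqref{eq:P} and prove \eqref{eq:trans}. We show that it holds at $A_0$, and that it defines an open and closed subset of the connections with $\Hol(A)=1$.

\paragraph{The Gauss cell.} Let $\fn=\fg_{>0}$ and let $\mathrm{pr}$ be the projection onto $\fn$ along $\fg_{\leq0}$. Define
\begin{equation}
\Delta(z)=\big|\det(\mathrm{pr}\circ\Ad_z|_\fn)\big| .
\end{equation}
Multiplying $z$ by $N_-G_0$ on the left or by $G_0N$ on the right rescales $\Delta$ by a positive factor. By the Bruhat decomposition \cite{Knapp}, each double coset contains a representative of the restricted Weyl group. Such an element permutes root spaces, so it has $\Delta\neq0$ only if it preserves $\fn$, in which case it lies in $G_0N$. Hence $\Omega=\{\Delta\neq0\}$.

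On $\Omega$ we have $\Delta(n_-ln)=|\det\Ad_l|_\fn|$, so $(\log\Delta(z))'=\Tr(\ad B|_\fn)$ along a solution of $z^{-1}z'=A$. The $\fc$-modules $\fg_d$ and $\fg_{-d}$ are both isomorphic and dual to each other, so this trace vanishes on $\fc$. By (b) there is a constant $C$, independent of $A$, such that
\begin{equation}
\big|(\log\Delta(z))'\big|\leq C\,|B_\fm| .
\label{eq:logDelta}
\end{equation}

\paragraph{The saddle.} For $u\in SL(2,\R)$, the upper left entry of $wu$ is the lower left entry of $u$. When it is nonzero, $wu$ has a Gauss decomposition and its image in $G$ lies in $\Omega$. For $u=\exp((\tau-s)A_0)$ this entry is $\frac\beta\pi\sin\frac{\pi(\tau-s)}\beta$. Hence \eqref{eq:trans} holds at $A_0$. The same criterion gives $w\exp(\pm f)\in\Omega$.

\paragraph{Nearby points.} Let $a_\epsilon=\exp(\frac12h\log\epsilon)$, which acts on $\fg_d$ as $\epsilon^{d/2}$. The rescaled Wilson line $\tilde u(t)=a_\epsilon\,u(s,s+\epsilon t)\,a_\epsilon^{-1}$ satisfies
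\begin{equation}
\tilde u^{-1}\partial_t\tilde u=f+\epsilon\Ad_{a_\epsilon}W=f+O(\epsilon).
\end{equation}
So $\tilde u(\pm1)\to\exp(\pm f)$ as $\epsilon\to0$, uniformly in $s$ and for bounded $W$. Now $w\,u(s,s\pm\epsilon)=a_\epsilon\,w\,\tilde u(\pm1)\,a_\epsilon$, and $\Omega$ is open and invariant under $G_0$ on both sides. There is therefore a $\delta>0$, depending only on a uniform bound for $W$, such that
\begin{equation}
w\,u(s,\tau)\in\Omega\qquad\text{for }0<|\tau-s|<\delta .
\label{eq:local}
\end{equation}

\paragraph{Openness.} Trivial holonomy gives $u(s,\tau)=u(s+\beta,\tau)$. Thus \eqref{eq:local} covers both ranges $0<\tau-s<\delta$ and $\beta-\delta<\tau-s<\beta$, with the same $\delta$ for all nearby connections. The remaining pairs $(s,\tau)$ form a compact set modulo $\beta$. On that set, \eqref{eq:trans} is stable under small changes of $W$.

\paragraph{Closedness.} Let $A_k\to A$, with each $A_k$ satisfying \eqref{eq:trans}. Fix $s<\tau_1<s+\beta$. By \eqref{eq:local}, there is $\tau_0\in(s,\tau_1)$ with $\Delta(w\,u(s,\tau_0))>0$ for the limit $A$. Each $A_k$ has a Miura field on $I_s$, and integrating \eqref{eq:riccati} gives
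\begin{equation}
\frac12\int_{\tau_0}^{\tau_1}|B_{k,\fm}|^2d\tau=-\kappa\int_{\tau_0}^{\tau_1}\cL_k\,d\tau-\kappa\,y_k(\tau_1)+\kappa\,y_k(\tau_0).
\end{equation}
The estimate \eqref{eq:ybound} uses only the existence of the Miura field on $I_s$, so it applies to each $A_k$. It bounds the right-hand side uniformly in $k$. By \eqref{eq:logDelta} and the Cauchy--Schwarz inequality,
\begin{equation}
\Delta\big(w\,u_k(s,\tau_1)\big)\geq C'\,\Delta\big(w\,u_k(s,\tau_0)\big)
\end{equation}
with $C'>0$ independent of $k$. In the limit $\Delta(w\,u(s,\tau_1))>0$, so $A$ satisfies \eqref{eq:trans}. Since the thermal sector is connected, \eqref{eq:trans} holds on all of it.

\section{Stability and magical triples}
\label{app:magical}

Let $\fg$ be simple and the triple nonzero. Since $h\in\fm$ has positive Killing norm, (b) requires $(\cdot,\cdot)$ to be a positive multiple of the Killing form, which we now assume. The Cartan involution $\theta$ preserves $\fg_0$ and $\fc$, and hence $\fm$. So (b) is equivalent to
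\begin{equation}
\theta=-1\quad\text{on }\fm .
\label{eq:thetam}
\end{equation}

The automorphism $\Ad_w$ acts on the triple in the same way as $\theta$. Thus $\theta\Ad_w^{-1}$ commutes with the action of $\fsl_2$. Decompose $\fg^{\mathbb C}=\bigoplus_jR_j\otimes M_j$, where $R_j$ is the spin-$j$ representation and $M_j$ its multiplicity space. On each summand $\theta=w\otimes t_j$ for some operator $t_j$.

For integer $j$, the element $w$ acts as $(-1)^j$ on the vector of $R_j$ annihilated by $h$. Since $w=\exp(-i\pi\hat h/2)$, it also acts as $(-1)^j$ on the highest-weight vector for $\hat h$. The space $\fm^{\mathbb C}$ is the sum of the $h$-weight zero spaces with $j>0$. For an even triple, \eqref{eq:thetam} is therefore equivalent to
\begin{equation}
\theta=-1\quad\text{on all highest-weight vectors for \eqref{eq:cayley} with }j>0 .
\label{eq:thetahw}
\end{equation}

Assume (a) and (b). We first show that $\fc$ acts faithfully on $\fm$. If $x\in\fc$ commutes with $\fm$, it commutes with the sum $\fc^\perp$ of all nontrivial multiplets, since these are generated from $\fm$ by the triple. Because $[\fc,\fc^\perp]\subset\fc^\perp$, the subalgebra generated by $\fc^\perp$ is a nonzero ideal, and so equals $\fg$. Hence $x=0$. As a $\fc$-module, $\fm$ is isomorphic to $\fg^e\cap\fg_{>0}$, so $\fc$ also acts faithfully on the fields other than $J$.

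Now let $x\in\fc$ satisfy $\theta x=-x$. For $b\in\fm$, the bracket $[x,b]$ lies in $\fm$ and is fixed by $\theta$, so it vanishes by \eqref{eq:thetam}. Thus $x=0$, and $\theta=+1$ on $\fc$. In particular $\fc$ is compact and \eqref{eq:cm} is a Cartan decomposition. Together with \eqref{eq:thetahw} and $\theta\hat f=-\hat f$, this gives $\theta=\sigma$. The triple is magical.

Conversely, assume $\theta=\sigma$. Complex conjugation with respect to $\fg$ commutes with $\theta$ and exchanges $\hat e$ and $\hat f$. It therefore maps highest-weight vectors to lowest-weight vectors, and $\theta=-1$ on the latter for $j>0$. By definition $\sigma=(-1)^{2j+1}$ on these vectors, so every $j$ is an integer. This is (a). Condition \eqref{eq:thetahw} holds by the definition of $\sigma$, and it gives \eqref{eq:thetam} and hence (b).

\end{document}
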